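# A short proof of the cohomological GV/PT correspondence for the local plane and quadric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao proved a support theorem for the vanishing cycles of stable pairs on local $\mathbb P^2$ and local $\mathbb P^1\times\mathbb P^1$, and deduced the cohomological Gopakumar–Vafa/Pandharipande–Thomas correspondence. We give a shorter proof of both theorems, for all curve classes and Euler characteristics. It consists of one stratification, one commutation relation and one Morse–Bott computation. It needs no wall-crossing, cohomological integrality, mixed Hodge modules or point counts, and no Macdonald formula for singular curves.

## 1. Introduction

### 1.1. The theorems

We work over $\mathbb C$. Constructible sheaves have rational coefficients, and functors on them are derived.

Let $(S,L)$ be $(\mathbb P^2,\mathcal O(1))$ or $(\mathbb P^1\times\mathbb P^1,\mathcal O(1,1))$. The canonical bundle $\omega$ is a negative power of $L$. Put $X=\mathrm{Tot}(\omega)$. For an effective class $\beta$, let $B_\beta$ be its linear system and $g_\beta$ its arithmetic genus, so that
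$$\dim B_\beta+g_\beta-1=\beta^2 .$$
Addition of divisors is a finite map. We write $A*A'$ for the direct image of $A\boxtimes A'$ under it.

Let $\Gamma$ be the set of classes with a smooth connected member. These are the ample classes and, on the quadric, the two rulings. A *partition* $\lambda\vdash\beta$ is an unordered list $\gamma_1,\dots,\gamma_\ell\in\Gamma$ with sum $\beta$. To it we attach:

- the group $G_\lambda$ permuting equal entries;
- the image $\Sigma_\lambda$ of $\prod_i B_{\gamma_i}\to B_\beta$;
- the dense open subset $U_\lambda\subset\Sigma_\lambda$ of nodal curves with smooth components of classes $\gamma_i$.

Let $P^t_{\chi,\beta}$ be Toda's moduli space of $t$-stable rank one objects on $X$, for generic $t\in\mathbb R$. It carries the vanishing cycle sheaf $\phi$ given by Toda's shifted cotangent description (§2). Let $h$ be the support map to $B_\beta$, and put
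$$K^t_{\chi,\beta}=h_!\phi .$$
Since $\phi$ is self-dual, $h_*\phi$ is the Verdier dual of this complex and has the same supports.

For $t\gg0$ we get the space $P_{\chi,\beta}$ of stable pairs on $X$, and we write $K_{\chi,\beta}$. This space is projective, because all compact curves in $X$ lie in the zero section.

**Theorem A.** *For all $\beta>0$, $\chi\in\mathbb Z$ and generic $t$, every simple constituent of every ${}^p\mathcal H^iK^t_{\chi,\beta}$ has support $\Sigma_\lambda$ for some $\lambda\vdash\beta$. In particular, it is the intermediate extension of its restriction to the locus of reduced curves.*

For $\gamma\in\Gamma$, let $V_\gamma$ be the local system $H^1(C,\mathbb Q)$ on the locus of smooth curves in $B_\gamma$. Put
$$\mathcal A_\gamma(q)=\bigoplus_{j=0}^{2g_\gamma}\ \bigoplus_{u,v\ge0}q^{\,j+u+v+1-g_\gamma}\,\mathrm{IC}_{B_\gamma}(\wedge^jV_\gamma)[g_\gamma-1-j-2v].$$
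Let $R_{\chi,\lambda}$ be the coefficient of $q^\chi$ in $(\mathcal A_{\gamma_1}*\dots*\mathcal A_{\gamma_\ell})^{G_\lambda}$, where $G_\lambda$ acts with Koszul signs. Write $K^{\rm ss}=\bigoplus_i({}^p\mathcal H^iK)^{\rm ss}[-i]$ for the semisimplification.

**Theorem B.** *For all $\beta>0$ and $\chi\in\mathbb Z$,*
$$K^{\rm ss}_{\chi,\beta}[-\chi]\cong\bigoplus_{\lambda\vdash\beta}R_{\chi,\lambda}.$$

This is the identity $\mathcal Z_{\rm PT}\cong\mathrm{Exp}_{\rm Chow}\bigl(\bigoplus_\gamma\mathcal A_\gamma(q)Q^\gamma\bigr)$, written coefficient by coefficient.

### 1.2. Previous work

Macdonald's formula [Mac] was extended to families of integral planar curves by Maulik–Yun [MY] and Migliorini–Shende [MiS], and to reduced curves by Migliorini–Shende–Viviani [MSV]. Maulik–Toda [MT] proved the GV/PT correspondence for irreducible cycles on local surfaces.

Theorems A and B are the main theorems of Zhao [Z], whose proof is the only one I know. I use the same definition of $\phi$. The comparison with the determinant orientation in [Z, Appendix A] is neither needed nor reproved here.

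I keep the following ideas from [Z]:

- induction on the degree, modulo complexes with the allowed supports;
- passage to pairs on $S$ by dimensional reduction and hyperbolic localization;
- elimination of the remaining supports by a Weyl relation between point modifications, whose two composites agree off the diagonal.

Such relations go back to Nakajima [N], Rennemo [R], Kivinen [Kiv] and Toda [T2]. No result of [Z] is used below.

### 1.3. What is new

1. **One stratification (§3).** It handles all chambers at once. It replaces the wall-crossing, the duality $\chi\leftrightarrow-\chi$ and the separate large-chamber analysis of [Z].

2. **Only $\chi=1$ is quoted (§5).** The proof in [Z] first controls the stacks of semistable sheaves, using cohomological integrality and the support theorem for singular moduli spaces. Here the Weyl relation controls sheaves and pairs together, starting from the smooth moduli space with $\chi=1$. (Hecke operators are also used to change $\chi$, on symplectic surfaces, in [DHKSV].)

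3. **A global commutation relation (§4).** We prove it on the whole stack of pairs and compute its constant by Chern classes. The pencils, the shifting slope bounds and the connectedness theorem of [Z] are not needed.

4. **A Morse–Bott computation (§6).** It deduces Theorem B from Theorem A, including the permutation signs. It replaces both [MSV] and the finite field argument of [Z, Appendix B]. The idea of applying vanishing cycles on the base to a Macdonald formula comes from [MT].

## 2. Tools

The slope of a pure one-dimensional sheaf $F$ on $S$ is $\chi(F)/(L\cdot[F])$. By *the slopes of $F$* we mean those of its Harder–Narasimhan (HN) factors.

Let $\mathbf M$ be the derived stack of such sheaves, the zero sheaf included. Let $\mathbf Y$ be the derived stack of pairs $(F,s)$, where $s$ is any section of $F$, and let $Y$ be its truncation. Both derived stacks are quasi-smooth, and $\mathbf Y_{\chi,\beta}$ has virtual dimension $\beta^2+\chi$.

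Let $\mathcal M_{\chi,\beta}$ be the stack of semistable sheaves, and $M_\beta$ the coarse space of $\mathcal M_{1,\beta}$. All support maps are called $h$. For a finite type stack $Z$ over $B_\beta$, put
$$\langle Z\rangle=h_!\mathbb Q_Z\in D^-_c(B_\beta).$$

### 2.1. Quoted results

Besides classical facts, we use the following four inputs. All four are also inputs of [Z].

**(T) Toda's description** [T1, Theorems 4.1.3, 4.2.10, 4.5.7, Corollary 4.5.9]. A *diagram of rank $r$* consists of an exact sequence and a map
$$0\to\mathcal O_S^{\oplus r}\to E\to F\otimes\omega^{-1}\to0,\qquad \psi\colon E\to F,$$
with $\dim F\le1$. Diagrams form an abelian category, equivalent to Toda's category of D0–D2–D6 bound states on $X$.

The truncation of $T^*[-1]\mathbf M$ is the stack of rank zero diagrams with $F$ pure. The truncation $N$ of $T^*[-1]\mathbf Y$ is the stack of rank one diagrams with $F$ pure, where isomorphisms are the identity on $\mathcal O_S$. The projection $\pi\colon N\to Y$ is given by $s=\psi|_{\mathcal O_S}$.

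For a diagram $I$, put $\theta(I)=\chi(F)-t\,L\cdot[F]$. A rank one diagram is *$t$-stable* if $\theta<0$ on its nonzero rank zero subobjects and $\theta>0$ on its nonzero rank zero quotients. These form the open substacks $P^t_{\chi,\beta}\subset N$. For fixed $(\chi,\beta)$ there are finitely many walls. For $t\gg0$ one obtains the stable pairs on $X$, on which $\pi$ is push-forward to $S$.

Every chamber contains an irrational number, so **we fix an irrational $t$**. Then $\theta$ is nonzero on every nonzero rank zero diagram.

**(V) Vanishing cycles.** For a quasi-smooth derived stack $\mathbf Z$, the stack $T^*[-1]\mathbf Z$ has the canonical orientation $\det\mathbb L_{\mathbf Z}$. This defines a self-dual perverse sheaf $\phi$, compatible with products [KPS, Corollary 4.4]. Dimensional reduction [Kin, Theorem 4.14] says that
$$\pi_!\phi\cong\mathbb Q_Z[\operatorname{vdim}\mathbf Z].\tag{1}$$

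Let $\mathfrak X$ be an oriented $(-1)$-shifted symplectic stack, quasi-separated with affine stabilizers. Consider its stacks of graded and filtered points,
$$\mathrm{Grad}\,\mathfrak X\xleftarrow{\ \mathrm{gr}\ }\mathrm{Filt}\,\mathfrak X\xrightarrow{\ \mathrm{ev}\ }\mathfrak X .$$
Hyperbolic localization ([KPS, Theorem B], in Verdier dual form; see also [De]) says that
$$\mathrm{gr}_!\,\mathrm{ev}^*\phi_{\mathfrak X}\cong\phi_{\mathrm{Grad}\,\mathfrak X}\quad\text{up to shift}.\tag{2}$$
Here $\mathrm{Grad}\,\mathfrak X$ is oriented by the restricted orientation, divided by the determinant of the positive weight part of $\mathbb L_{\mathfrak X}$. The shift is determined by the rank of that part.

If $\mathfrak X=T^*[-1]\mathbf Z$, then $\mathrm{Grad}\,\mathfrak X=T^*[-1]\mathrm{Grad}\,\mathbf Z$ by [KPS, Lemma 5.16], and the orientation in (2) is the canonical one. Indeed, two orientations differ by a double cover of this cone, so it suffices to compare them on the zero section. There, write $\mathbb L_{\mathbf Z}=\mathbb L^+\oplus\mathbb L^0\oplus\mathbb L^-$ according to weights. The positive part of $\mathbb L_{\mathfrak X}$ is $\mathbb L^+\oplus(\mathbb L^-)^\vee[1]$, and dividing $\det\mathbb L_{\mathbf Z}$ by its determinant leaves $\det\mathbb L^0$. Both squaring maps come from the evaluation pairing. They agree up to a locally constant scalar, which does not change the double cover.

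**(Tr) Traces** [Kh, Remark 3.8, Theorems 3.12 and 3.13, in Betti realization]. A representable quasi-smooth map $p\colon \mathbf Z\to\mathbf Z'$ of virtual relative dimension zero has a trace $p_!\mathbb Q_Z\to\mathbb Q_{Z'}$. Traces are compatible with composition and derived base change. For an open immersion the trace is the natural map. If $p$ is proper, the composite $\mathbb Q\to p_!\mathbb Q\to\mathbb Q$ is multiplication by the degree of the virtual class of the fibres, which we call $\deg p$.

**(MS) Full support for $\chi=1$** [MS, Theorem 0.4]. For ample $\beta$, the variety $M_\beta$ is smooth and projective, and
$$h_*\mathbb Q_{M_\beta}[\dim M_\beta]\cong\bigoplus_j\mathrm{IC}_{B_\beta}(\wedge^jV_\beta)[g_\beta-j].\tag{3}$$
The local systems $\wedge^jV_\beta$ are semisimple, by Deligne's theorem.

The non-ample classes are the multiples of a ruling. A stable sheaf in such a class has only scalar endomorphisms, so it lies scheme-theoretically on one fibre $\mathbb P^1$ and is a line bundle there. Hence $M_\beta=B_\beta$ for a ruling, and $M_\beta=\emptyset$ for its higher multiples. Thus (3) holds for all $\beta\in\Gamma$.

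### 2.2. Good complexes

Call a complex in $D^-_c(B_\beta)$ *good* if each simple constituent of each of its perverse cohomology sheaves has support some $\Sigma_\lambda$. For $\beta=0$, every complex is good. Good complexes are closed under shifts, cones and summands.

**Lemma 2.1.** *A convolution of semisimple perverse sheaves with strict supports $\Sigma_\lambda$ and $\Sigma_{\lambda'}$ is semisimple with strict support $\Sigma_{\lambda\sqcup\lambda'}$. Hence convolutions of good complexes are good, and $R_{\chi,\lambda}$ is a finite sum of shifted simple perverse sheaves with support $\Sigma_\lambda$.*

*Proof.* The external product is the intermediate extension of a semisimple local system. A finite direct image is t-exact and commutes with intermediate extension. Generically it is induction from a subgroup of finite index, which preserves semisimplicity in characteristic zero. ∎

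**Lemma 2.2.** *$\langle\mathcal M_{\chi,\beta}\rangle$ depends only on $\chi$ modulo $L\cdot\beta$, and it is good for $\chi=1$.*

*Proof.* Tensoring by $L$ gives the periodicity. The stack $\mathcal M_{1,\beta}$ is a $\mathbb G_m$-gerbe over $M_\beta$. So in any bounded range of degrees, $\langle\mathcal M_{1,\beta}\rangle$ is an iterated extension of shifts of $h_*\mathbb Q_{M_\beta}$. Now apply (3). ∎

## 3. The stratification

Fix $\beta$. Semistable sheaves of a given class form a bounded family up to twisting by $L$. So we can choose $a>|t|$ such that, for all pure sheaves $F$ of class at most $\beta$,

- $H^1(F)=0$ if all slopes of $F$ are $>a$;
- $H^0(F)=0$ if all slopes of $F$ are $<-a$.

**Lemma 3.1.** *The sheaf $F$ of a $t$-stable diagram of class at most $\beta$ is pure, with slopes in $[-a,a]$. In particular $K^t_{\chi,\beta}=0$ for $|\chi|>a\,L\cdot\beta$.*

*Proof.* Let $G\subset F$ be the part of slope $>a$, including any zero-dimensional torsion. Since $\mathrm{Ext}^1(G\otimes\omega^{-1},\mathcal O_S)=H^1(G)^*=0$, the sheaf $G\otimes\omega^{-1}$ lifts to $E$. Twisting by $\omega^{-1}$ raises slopes, so $\psi$ maps this lift into $G$. We obtain a rank zero subobject, and stability forces $G=0$.

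Let $F/F'$ be the part of slope $<-a$. Neither $\mathcal O_S$ nor $F'\otimes\omega^{-1}$ has a nonzero map to $F/F'$. So the preimage of $F'\otimes\omega^{-1}$ in $E$ defines a rank one subobject, and stability forces $F'=F$. ∎

Let $Y^c_\chi\subset Y_{\chi,\beta}$ be the open substack where all slopes of $F$ are $\ge c$. It is of finite type, and these substacks exhaust $Y_{\chi,\beta}$.

**Proposition 3.2.** *For $c\le-a$, the complex $\langle Y^c_\chi\rangle$ is a finite iterated extension of shifts of the complexes*
$$K^t_{\chi_0,\beta_0}*\langle\mathcal M_{\chi_1,\beta_1}\rangle*\dots*\langle\mathcal M_{\chi_k,\beta_k}\rangle.\tag{4}$$
*There is one term for each decomposition $(\chi,\beta)=\sum_{j=0}^k(\chi_j,\beta_j)$ with $k\ge0$, $\beta_0\ge0$, $\beta_1,\dots,\beta_k>0$ and*
$$\frac{\chi_1}{L\cdot\beta_1}>\dots>\frac{\chi_k}{L\cdot\beta_k}\ge c .$$
*For $c'\le c$, the complex $\langle Y^{c'}_\chi\setminus Y^c_\chi\rangle$ is built in the same way from the terms with $k\geq1$ and last slope in $[c',c)$.*

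*Proof.* **Step 1: a canonical flag.** A *flag* in $I\in N$ is a chain $I_1\subset I_2\subset I$ in which $I_1$ has rank zero and $I_2$ has rank one. Its *weight* is $\theta(I_1)+\theta(I_2)$. Let $F_+,F_0,F_-$ be the sheaves of $I_1$, $I_2/I_1$, $I/I_2$.

The values of $\theta$ on subobjects of $I$ are discrete and bounded above. So $\theta$ attains a maximum in each of the ranks zero and one. The identity
$$\theta(A+A')+\theta(A\cap A')=\theta(A)+\theta(A')$$
shows that sums and intersections of maximizers are maximizers. Two nested maximizers of equal rank coincide, since $t$ is irrational. Hence the two maximizers are unique and nested, and $I$ has a unique flag of maximal weight.

For this flag, $\theta>0$ on nonzero quotients of $I_1$, the diagram $I_2/I_1$ is $t$-stable, and $\theta<0$ on nonzero subobjects of $I/I_2$. Conversely, these conditions imply maximality, as one sees by intersecting any subobject with the flag. In a rank zero diagram, $\psi$ preserves the zero-dimensional torsion and the HN filtration of the sheaf, because $\omega^{-1}$ raises slopes. So the maximal flag is characterized by:

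> $(*)$ $F_+$ is pure with slopes $>t$; $\ I_2/I_1$ is $t$-stable; $\ F_-$ is pure with slopes $<t$.

By Lemma 3.1, $I$ lies in $N^c:=\pi^{-1}(Y^c_\chi)$ exactly when the slopes of $F_-$ are $\ge c$.

**Step 2: the strata.** A flag is determined by a torsion subsheaf of $E$ and a subsheaf of $F$, subject to closed conditions. So the flags of a given numerical type form a closed substack of a product of relative Quot schemes, which is proper over $N^c$.

By boundedness, only finitely many numerical types have weight above a given bound. Hence the maximal weight is upper semicontinuous on $N^c$, and takes finitely many values. Over the locus where it equals $v$, the stack of flags of weight $v$ is proper and, by Step 1, bijective. It is therefore a universal homeomorphism onto that locus.

Refine these loci by the numerical type of the flag and the HN types of $F_\pm$. We obtain a finite stratification of $N^c$, indexed by the decompositions in the statement. Up to universal homeomorphism, each stratum is the stack of flags of that type satisfying $(*)$. By (1), a shift of $\langle Y^c_\chi\rangle$ is an iterated extension of the complexes $h_!(\phi|_{\rm stratum})$. The same holds for $Y^{c'}_\chi\setminus Y^c_\chi$.

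**Step 3: the contribution of a stratum.** Give $F_+,F_0,F_-$ the $\mathbb G_m$-weights $1,0,-1$. The corresponding part of $\mathrm{Grad}(T^*[-1]\mathbf Y)$ is
$$T^*[-1]\mathbf M\times T^*[-1]\mathbf Y\times T^*[-1]\mathbf M .$$
By the Rees construction, the part of $\mathrm{Filt}\,N$ above it is the stack of flags with pure graded sheaves.

Condition $(*)$ and the HN types depend only on the graded object. So (2) and base change identify $h_!(\phi|_{\rm stratum})$, up to shift, with a convolution of three factors. The middle factor is $K^t_{\chi_0,\beta_0}$. By (1), each outer factor is a shift of $\langle Z\rangle$, where $Z$ is the stack of sheaves on $S$ of a given HN type.

If all slopes of $F'$ exceed those of $F''$, then $\mathrm{Ext}^2(F'',F')=\mathrm{Hom}(F',F''\otimes\omega)^*=0$. Hence $Z$ is an iterated vector bundle stack over a product of stacks $\mathcal M_{\chi_j,\beta_j}$. This gives (4). ∎

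## 4. The commutation relation

Fix $\beta>0$ and write $Y_\chi=Y_{\chi,\beta}$. For a stack $Z$ that is only locally of finite type, we regard $\langle Z\rangle$ as the ind-object formed by the $\langle Z'\rangle$, for $Z'\subset Z$ open of finite type. Pull-backs and traces along proper maps define morphisms of these ind-objects.

Choose a smooth connected ample curve $D\subset S$ with $L\cdot D>L\cdot\beta$. It is not a component of any member of $B_\beta$. Put $m=D\cdot\beta>0$.

Let $\mathbf H_\chi$ be the derived stack of *point modifications*. It parametrizes a point $x\in S$, a line $\xi$, an exact sequence
$$0\to F'\to F''\to\mathcal O_x\otimes\xi\to0$$
with $F'$ and $F''$ pure, and a section $s$ of $F'$. It has projections $p'$ to $\mathbf Y_\chi$ and $p''$ to $\mathbf Y_{\chi+1}$. Let $\mathbf H^D_\chi$ be its derived restriction to $x\in D$.

**Lemma 4.1.** *Both projections are proper. The maps $p''\colon\mathbf H_\chi\to\mathbf Y_{\chi+1}$ and $p'\colon\mathbf H_\chi^D\to\mathbf Y_\chi$ are quasi-smooth of virtual dimension zero, with degrees $\chi+g_\beta$ and $m$.*

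*Proof.* We use the standard description of the projections (compare [T2, Lemmas 5.6 and 5.7]). The projectivization of a complex of vector bundles $[E^0\to E^1]$ is the derived zero locus of $\mathcal O(-1)\to E^1$ on the bundle of lines in $E^0$. If the complex has rank $r$, its virtual class pushes forward to $c_{1-r}(E^1-E^0)$. A pure one-dimensional sheaf on $S$ has a two-term locally free resolution, so the complexes below have this form.

Given $(F'',s)$ and $x$, a modification is a nonzero map $\mathrm{Cone}(s)\to\mathcal O_x$ up to scale. So $\mathbf H_\chi$ is the projectivization, over $\mathbf Y_{\chi+1}\times S$, of the rank $-1$ complex $\mathrm{Cone}(s)^\vee$. By Riemann–Roch, the degree is
$$\int_Sc_2\bigl(-(F'')^\vee\bigr)=\tfrac12\beta^2+\mathrm{ch}_2(F'')=\chi(F'')+g_\beta-1=\chi+g_\beta .$$

Given $(F',s)$ and $x$, a modification is a non-split extension of $\mathcal O_x$ by $F'$ up to scale. So $\mathbf H_\chi$ is the projectivization, over $\mathbf Y_\chi\times S$, of the rank zero complex $F'\otimes\omega^{-1}[-1]$. Over $D$ the degree is $\int_Dc_1(F'\otimes\omega^{-1})=m$. ∎

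Pull-back followed by trace now defines
$$\mathsf e\colon\langle Y_\chi\rangle\to\langle H_\chi\rangle\to\langle Y_{\chi+1}\rangle,\qquad
\mathsf f\colon\langle Y_{\chi+1}\rangle\to\langle H^D_\chi\rangle\to\langle Y_\chi\rangle .$$

**Proposition 4.2.** *On each $\langle Y_\chi\rangle$ we have $\mathsf{fe}-\mathsf{ef}=m\cdot\mathrm{id}$.*

*Proof.* By (Tr), the composites $\mathsf{fe}$ and $\mathsf{ef}$ are given by the derived fibre products
$$\mathbf Z_1=\{F\subset W\supset G\},\qquad \mathbf Z_2=\{F\supset J\subset G\}.$$
All inclusions have colength one and respect the sections, and $W/F$ and $G/J$ are supported on $D$. In both cases we pull back from $(G,s)$ and take the trace to $(F,s)$. By Lemma 4.1, the maps to $(F,s)$ have degrees
$$m(\chi+g_\beta)\quad\text{and}\quad m(\chi+g_\beta-1).\tag{5}$$

**A common target.** Let $T$ be the classical stack of triples $(F,s,G)$, where $(F,s)\in Y_\chi$ and $G\subset F(D)$ is a subsheaf of colength $m$ containing $s$. Let $p,p_G\colon T\to Y_\chi$ send a triple to $(F,s)$ and $(G,s)$.

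The map $p$ is proper, since $T$ is closed in a relative Quot scheme of $F(D)$. So is $p_G$, since the duality $\mathcal Ext^1(-,\omega)$ makes $T$ closed in a relative Quot scheme of the dual of $G$. The locus $G=F$ is a closed substack $\delta\colon Y_\chi\hookrightarrow T$, with $p\delta=p_G\delta=\mathrm{id}$. Let $T^\circ$ be its complement.

The inclusions $G\subset W\subset F(D)$ and $G\subset J(D)\subset F(D)$ define proper maps $Z_1\to T$ and $Z_2\to T$. Pull-back to $Z_i$, followed by the trace to $(F,s)$, gives morphisms
$$\zeta_1,\zeta_2\colon p_!\mathbb Q_T\to\mathbb Q_{Y_\chi},\qquad \mathsf{fe}-\mathsf{ef}=h_!(\zeta_1-\zeta_2)\circ p_G^* .$$

**The correspondences agree over $T^\circ$.** A span or cospan of perfect complexes extends uniquely to a homotopy bicartesian square
$$\begin{matrix}J&\to&G\\ \downarrow&&\downarrow\\ F&\to&W\end{matrix}$$
whose parallel arrows have the same cone. Consider the derived stack of such squares in which $F$ and $G$ are pure sheaves, $J$ has a section, and the two cones are identified with point sheaves as above. Then $\mathbf Z_1$ is the open substack where $W$ is a pure sheaf, and $\mathbf Z_2$ is the open substack where $J$ is a pure sheaf.

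At a point of $\mathbf Z_1$, the complex $J$ is a sheaf, automatically pure, exactly when $F+G=W$. This means $F\ne G$. At a point of $\mathbf Z_2$, the sheaf $W=(F\oplus G)/J$ surjects onto $F+G\subset F(D)$, with finite length kernel $(F\cap G)/J$. So it is pure exactly when $F\neq G$.

Thus the part of each $\mathbf Z_i$ above $T^\circ$ is the same derived stack $\mathbf Z_1\cap\mathbf Z_2$. Its two maps to $T$ agree, since in both cases $G\to F(D)$ is the unique extension of $J\to F\to F(D)$.

**The constant.** It follows that $\zeta_1-\zeta_2$ vanishes on the first term of the triangle
$$(p|_{T^\circ})_!\mathbb Q\to p_!\mathbb Q_T\xrightarrow{\ \delta^*\ }\mathbb Q_{Y_\chi}.$$
So $\zeta_1-\zeta_2=\kappa\,\delta^*$ for some endomorphism $\kappa$ of $\mathbb Q_{Y_\chi}$, that is, a locally constant function. Precomposing with $\mathbb Q_{Y_\chi}\to p_!\mathbb Q_T$ shows that $\kappa$ is the difference of the degrees (5). Hence $\kappa=m$. Since $p_G\delta=\mathrm{id}$, the proposition follows. ∎

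## 5. Proof of Theorem A

We prove by induction on $d=L\cdot\beta$ that **$K^t_{\chi,\beta}$ and $\langle\mathcal M_{\chi,\beta}\rangle$ are both good, for all $\chi$.** The case $\beta=0$ is trivial.

Let $\beta>0$ and $c\le\min(-a,\chi/d)$. By induction and Lemma 2.1, every term (4) involving at least two nonzero curve classes is good. Exactly two other terms remain, namely $K^t_{\chi,\beta}$ and $\langle\mathcal M_{\chi,\beta}\rangle$. Proposition 3.2 therefore gives:

- **(a)** If two of $\langle Y_\chi^c\rangle$, $K^t_{\chi,\beta}$, $\langle\mathcal M_{\chi,\beta}\rangle$ are good, so is the third.
- **(b)** For $c'\le c$, the cone of $\langle Y_\chi^c\rangle\to\langle Y_\chi^{c'}\rangle$ is good.

Work in the quotient of the category of perverse sheaves on $B_\beta$ by the Serre subcategory of good ones. Fix $i$. By (b), the objects ${}^p\mathcal H^i\langle Y^c_\chi\rangle$ stabilize in this quotient as $c\to-\infty$. Call the stable value $\mathcal V_\chi$. The operators $\mathsf e$ and $\mathsf f$ act on these objects and satisfy Proposition 4.2.

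Suppose that $\chi\equiv1\pmod d$ and $|\chi|>ad$. Then $K^t_{\chi,\beta}=0$ by Lemma 3.1, and $\langle\mathcal M_{\chi,\beta}\rangle$ is good by Lemma 2.2. By (a), $\mathcal V_\chi=0$.

Take two such integers $\chi'<\chi''$. The finite sum $\mathcal V=\bigoplus_{\chi'<\chi<\chi''}\mathcal V_\chi$ is preserved by $\mathsf e$ and $\mathsf f$, and $\mathsf e$ is nilpotent on it. Proposition 4.2 gives
$$\mathsf f\mathsf e^k-\mathsf e^k\mathsf f=km\,\mathsf e^{k-1}.$$
So $\mathsf e^k=0$ implies $\mathsf e^{k-1}=0$, and descending on $k$ gives $\mathrm{id}_{\mathcal V}=0$.

Every integer lies in such an interval, and $i$ was arbitrary. Hence $\langle Y^c_\chi\rangle$ is good for every $\chi$. For $|\chi|>ad$, statement (a) and Lemma 3.1 now show that $\langle\mathcal M_{\chi,\beta}\rangle$ is good. By periodicity it is good for all $\chi$. By (a) again, so is $K^t_{\chi,\beta}$. ∎

## 6. Proof of Theorem B

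By Theorem A and Lemma 2.1, both sides are good. It remains to compare them along the nodal loci $U_\lambda$.

### 6.1. Coordinates over a nodal curve

Let $C\in B_\beta$ be nodal. Near each node $p$, the universal curve has an analytic equation $xy=z_p$, where $z_p$ is a function on a neighbourhood of $C$ in $B_\beta$.

**Lemma 6.1.**

1. *The differentials $dz_p$ are linearly independent.*
2. *The spaces $M_\beta$ and $P_{\chi,\beta}$ are smooth at every point over $C$. Let $F$ be the sheaf at such a point. There are formal coordinates which include $z_p$ for each node where $F$ is locally free, and two functions $b_p,c_p$ with $z_p=b_pc_p$ for each other node.*
3. *Over the locus of nodal curves, $P_{\chi,\beta}$ has dimension $\beta^2+\chi$ and $\phi=\mathbb Q[\beta^2+\chi]$.*

*Proof.* We have $T_CB_\beta=H^0(\mathcal O_C(C))$, and $dz_p$ is evaluation at $p$ up to a nonzero scalar. Let $\nu\colon\widetilde C\to C$ be the normalization. The subsheaf of $\mathcal O_C(C)$ vanishing at the nodes is $\nu_*(\omega_{\widetilde C}\otimes\nu^*\omega^{-1})$. It has no $H^1$, because $\omega^{-1}$ is ample. This proves part 1.

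Let $Y^\circ\subset Y_{\chi,\beta}$ be the open locus of pairs with nodal support and zero-dimensional cokernel. We first prove part 2 for $M_\beta$ and $Y^\circ$. The sheaf $F$ is torsion-free of rank one on $C$. At a node where it is not free, its germ is $\mathcal O/(x)\oplus\mathcal O/(y)$. The miniversal deformation of this module over the family $xy=z$ is the classical one (see [CKV, §3]):
$$\operatorname{coker}\begin{pmatrix}x&b\\c&y\end{pmatrix},\qquad z=bc.\tag{6}$$

Suppose that the curve and these germs have been lifted across a small extension of Artin rings. Then $F$ lifts compatibly, because the obstruction to gluing lies in $H^2$ of a coherent sheaf on a curve. A pair in $Y^\circ$ also lifts compatibly. To see this, lift $s$ near the finitely many points where it does not generate $F$, and use $s$ to glue with the pair $(\mathcal O,1)$ on the rest of the curve. So both moduli spaces are formally smooth over the space obtained from $B_\beta$ by adjoining $b_p,c_p$ with $b_pc_p=z_p$. Together with part 1, this gives the coordinates.

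In particular $Y^\circ$ is smooth, and pairs on smooth curves are dense in it. Its dimension is therefore $\dim B_\beta+\chi+g_\beta-1=\beta^2+\chi$, the virtual dimension. So its obstruction spaces vanish and $\pi$ is an isomorphism over $Y^\circ$. By (1), $\phi=\mathbb Q[\beta^2+\chi]$ there.

Finally, consider a stable pair on $X$ with reduced support cycle. Its sheaf is pure and has length one at each generic point, so it lies scheme-theoretically on $S$. Thus $P_{\chi,\beta}=Y^\circ$ over the nodal curves. ∎

### 6.2. A test function

Fix $\lambda=(\gamma_1,\dots,\gamma_\ell)$, with equal classes listed consecutively. Near each of its points, $U_\lambda$ is the smooth locus where all $z_p$ vanish.

Choose an affine open $B^\circ\subset B_\beta$ such that $U:=B^\circ\cap\Sigma_\lambda$ is nonempty and contained in $U_\lambda$. Choose a regular function $w$ on $B^\circ$ that vanishes on $U$, and whose differential at one point of $U$ involves every $dz_p$ with nonzero coefficient. After shrinking $B^\circ$, this holds at all points of $U$. After rescaling the local equations of the nodes by units, we have near each point of $U$
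$$w=\sum_pz_p .$$

Let $\Phi$ be the perverse vanishing cycle functor of $w$. It is t-exact, commutes with proper direct image, and is the identity on complexes supported in $w^{-1}(0)$. If there are no nodes, then $w=0$ and $\Phi$ is the identity.

**Lemma 6.2.** *If $\lambda'\ne\lambda$, then $\Phi R_{\chi,\lambda'}=0$ near $U$.*

*Proof.* Write $\lambda'=(\gamma_j')$. By (3), $R_{\chi,\lambda'}$ is a summand of a sum of shifts of the direct image of $\mathbb Q$ under the proper map $\prod_jM_{\gamma'_j}\to B_\beta$. The source is smooth. So it suffices to show that the pull-back of $w$ has no critical point over any $C\in U$.

Let $(F_j)$ be a point over $C$. Since $\lambda'\neq\lambda$, some $F_j$ has reducible support $C'$. A stable sheaf is indecomposable, so $F_j$ is locally free at some node of $C'$. Now vary $F_j$ alone. The nodes of $C$ that are not nodes of $C'$ persist, so $w$ becomes the sum of the $z_p$ over the nodes of $C'$. Its differential is nonzero by part 2 of Lemma 6.1. ∎

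**Lemma 6.3.** *Near $U$, the complexes $\Phi K_{\chi,\beta}[-\chi]$ and $R_{\chi,\lambda}$ have isomorphic perverse cohomology sheaves.*

*Proof.* At a point of $P_{\chi,\beta}$ over $C=\bigcup C_i\in U$, Lemma 6.1 gives
$$w\circ h=\sum_{F\text{ free at }p}z_p+\sum_{F\text{ not free at }p}b_pc_p .$$
The point is critical exactly when $F$ is free at no node. This means that $F=\bigoplus F_i$, where $F_i$ is a line bundle on $C_i$ with a nonzero section. At such points $w\circ h$ is Morse–Bott, and all nearby critical points lie over $U$.

So the critical locus near $h^{-1}(U)$ is a family $\rho\colon Z\to U$ whose fibres are unions of products of symmetric powers:
$$\coprod_{\sum_i(r_i+1-g_{\gamma_i})=\chi}\ \prod_iC_i^{(r_i)} .$$
Its dimension is $\beta^2+\chi-2\sum_{i<j}\gamma_i\cdot\gamma_j=\chi+\sum_i\gamma_i^2$. Hence, near $U$,
$$\Phi K_{\chi,\beta}[-\chi]\cong\rho_*\varepsilon\Bigl[\sum_i\gamma_i^2\Bigr].\tag{7}$$
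Here $\varepsilon$ is the rank one orientation local system of the normal bundle of $Z$ with its Hessian form. Recall that a maximal isotropic subspace orients an even-dimensional quadratic space. The orientations given by two such subspaces $\Lambda,\Lambda'$ differ by $(-1)^{\dim\Lambda/(\Lambda\cap\Lambda')}$.

By (6), the normal space is $\bigoplus_{i\ne j}\mathrm{Ext}^1_S(F_i,F_j)$. A node $p\in C_i\cap C_j$ contributes one line to $\mathrm{Ext}^1(F_i,F_j)$ and one to $\mathrm{Ext}^1(F_j,F_i)$. These lines have coordinates $b_p,c_p$, and the quadratic form is $\sum b_pc_p$.

Pass to the $G_\lambda$-cover $\widetilde U\to U$ that labels the components. There the maximal isotropic subbundle $\bigoplus_{i<j}\mathrm{Ext}^1(F_i,F_j)$ trivializes $\varepsilon$. A transposition $(i,i+1)\in G_\lambda$ changes this subbundle in $\gamma_i\cdot\gamma_{i+1}=\gamma_i^2$ directions. So it acts on the trivialization by $(-1)^{\gamma_i^2}$, which is the Koszul sign for exchanging two shifts $[\gamma_i^2]$.

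The cohomology sheaves of (7) are therefore the descent from $\widetilde U$, with Koszul signs, of
$$\bigoplus_{\sum_i(r_i+1-g_{\gamma_i})=\chi}\ \bigotimes_i\Bigl(H^*\bigl(C_i^{(r_i)}\bigr)[\gamma_i^2]\Bigr).\tag{8}$$

For a smooth curve $C'$ of class $\gamma$, Macdonald's formula [Mac] reads
$$H^*\bigl(C'^{(r)}\bigr)=\bigoplus_{j+u+v=r}\wedge^jH^1(C')[-j-2v].$$
Since $\dim B_\gamma+g_\gamma-1=\gamma^2$, the coefficient of $q^{r+1-g_\gamma}$ in $\mathcal A_\gamma$ restricts over the smooth curves to $H^*(C'^{(r)})[\gamma^2]$. The preimage of $U$ in $\prod_iB_{\gamma_i}$ is $\widetilde U$. So the descent of (8) is also $R_{\chi,\lambda}|_U$. Both complexes are supported on the smooth variety $U$ and have locally constant cohomology there, which proves the lemma. ∎

### 6.3. Conclusion

Fix $i$. In the Grothendieck group of perverse sheaves on $B_\beta$, put
$$\Delta=\bigl[{}^p\mathcal H^i(K_{\chi,\beta}[-\chi])\bigr]-\sum_{\lambda'\vdash\beta}\bigl[{}^p\mathcal H^iR_{\chi,\lambda'}\bigr].$$
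By Theorem A and Lemma 2.1, $\Delta$ is an integer combination of good simple objects.

Suppose that $\Delta\ne0$. Choose $\Sigma_\lambda$ maximal among the supports that occur, and choose $B^\circ$ in §6.2 disjoint from the other supports that occur. Then $\Delta|_{B^\circ}$ is a nonzero combination of simple objects with support $U\subset w^{-1}(0)$. Hence $\Phi\Delta=\Delta\neq0$ on every neighbourhood of $U$ in $B^\circ$.

On the other hand, $\Phi R_{\chi,\lambda}=R_{\chi,\lambda}|_{B^\circ}$. So Lemmas 6.2 and 6.3 give $\Phi\Delta=0$ near $U$, a contradiction.

Thus $\Delta=0$ for every $i$. Both sides of Theorem B are finite sums of shifted simple perverse sheaves, so they are isomorphic. ∎
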